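\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fi}{F_\infty}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{Drinfeld-Stuhler modules and twisted Laurent series}
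\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Papikian's theorems on endomorphism rings and fields of moduli of
Drinfeld-Stuhler modules. First, we show by linear algebra over twisted Laurent series that such
a module extends continuously to the place at infinity. Then we deduce the structure of its
endomorphism ring, without using motives, $\sD$-elliptic sheaves or uniformization. Finally, we
show that a field of moduli is always a field of definition, which answers a question of Papikian.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld-Stuhler modules are function field analogues of abelian surfaces with quaternionic
multiplication. They are implicit in the work of Laumon, Rapoport and Stuhler on $\sD$-elliptic
sheaves \cite{LRS}, and were studied in their own right by Papikian \cite{Pap}. The purpose of
this paper is to derive his structure theorem for endomorphism rings \cite[Thm. 4.1]{Pap} and his
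theorems on fields of moduli \cite[Thms. 6.11 and 6.13]{Pap} directly from the definition.

Let $F$ be a global function field with field of constants $\F_q$, let $\infty$ be a place of $F$,
and let $A$ be the ring of elements of $F$ with no pole other than $\infty$. Let $O_D$ be a maximal
$A$-order in a central simple $F$-algebra $D$ such that $D_\infty:=D\otimes_F\Fi\cong M_d(\Fi)$.
A Drinfeld-Stuhler module over a field $L$ is an action
$$
\phi: O_D\longrightarrow M_d(L[\tau])
$$
of $O_D$ on $\mathbb G_{a,L}^d$ subject to two conditions, recalled in Definition \ref{defDS}.

Although the definition is elementary, the proof of the structure theorem in \cite{Pap} passes
through three other categories. It uses Anderson's motives \cite{Anderson}, the equivalence of
$O_D$-motives with $\sD$-elliptic sheaves via vector bundles on a non-commutative projective
line \cite[\S3]{LRS}, and Taelman's uniformization by lattices \cite{Taelman}. We replace all three
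by one statement: $\phi$ extends to a continuous representation of $D_\infty$ over the skew field
of twisted Laurent series in $\tau^{-1}$. The matrix units of $D_\infty$ then turn endomorphisms
into scalars, and one can argue as Drinfeld did for his modules \cite{Drinfeld}, \cite{DrinfeldII}.

In Section \ref{sBasics}, we fix the notation and recall the linear algebra that we need.
In Section \ref{sInf}, we construct the extension to $D_\infty$.

In Section \ref{sEnd}, we prove the structure theorem, for arbitrary $A$, $D$ and $L$
(Theorem \ref{thmEnd}). Its one assertion which is not local at $\infty$ is that, in generic
characteristic, the endomorphism algebra embeds into $D$. For this we count torsion points and
apply the classical formula for the index of a simple algebra over a global field. No result about
Drinfeld modules or their generalizations is assumed. (We do not revisit the enumeration of CM and
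supersingular modules in \cite{Pap}.)

In Section \ref{sFM}, we prove that every field of moduli is a field of definition
(Theorem \ref{thmFM}). In \cite{Pap} this is shown, away from the characteristics where $D$
ramifies, when $L$ splits $D$ or $d$ is prime to the number of automorphisms, and the general
case is left as a question. The later treatment in \cite[\S3]{AHKP} also assumes that $L$ splits $D$.

\section{Basic properties}\label{sBasics}

\subsection{Notation and terminology}
We keep $F$, $\infty$, $A$, $D$ and $O_D$ as in the introduction, and write $\Ram(D)$ for the set of
primes of $A$ at which $D$ is not split. We identify $D_\infty$ with $M_d(\Fi)$. The matrix units,
over any ring, are denoted $e_{ij}$. For a place $v$ of a global field, $|\cdot|_v$ is the
normalized absolute value; thus $|a|_\infty=\#(A/aA)$ for $0\neq a\in A$. A finite extension of $F$
is \textit{imaginary} if it has only one place above $\infty$.

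Throughout, $L$ is a field containing $\F_q$, with an $\F_q$-algebra homomorphism $\gamma:A\to L$.
It has \textit{generic characteristic} if $\gamma$ is injective. Let $k$ be an algebraic closure of
$L$, and $L^\sep\subseteq k$ the separable closure. Let $L[\tau]$ be the twisted polynomial ring, in
which $\tau c=c^q\tau$ for $c\in L$. A matrix $u\in M_d(L[\tau])$ is an endomorphism of
$\mathbb G_{a,L}^d$, with $\tau$ acting as the $q$-th power map. We write $\#\ker u$ for the order of
its kernel as a group scheme, and $\partial u\in M_d(L)$ for its constant term. If $\partial u$ is
invertible, then $\ker u$ is \'etale.

\begin{defn}\label{defDS}
A \textit{Drinfeld-Stuhler $O_D$-module} over $L$ is a ring embedding $\phi:O_D\to M_d(L[\tau])$,
$b\mapsto\phi_b$, such that
\begin{itemize}
\item[(i)] $\ker\phi_b$ is finite of order $\#(O_D/O_Db)$ for all $b\in O_D\cap D^\times$;
\item[(ii)] $\partial\phi_a$ is the scalar matrix $\gamma(a)$ for all $a\in A$.
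\end{itemize}
A \textit{morphism} $\phi\to\phi'$ over $L$ is a matrix $u\in M_d(L[\tau])$ with
$u\phi_b=\phi'_bu$ for all $b\in O_D$. The morphisms $\phi\to\phi$ form an $A$-algebra
$\End_L(\phi)$, whose unit group is $\Aut_L(\phi)$.
\end{defn}

Such a $\phi$ is a homomorphism of $\F_q$-algebras: for $c\in\F_q$, the matrix $y=\phi_c-c$
satisfies $y^q=y$ and $\partial y=0$, so $y=0$. The next observation is \cite[Lem. 2.5]{Pap}.

\begin{lem}\label{lemLie}
If $\ker\gamma\notin\Ram(D)$, then $\partial\circ\phi$ induces an isomorphism
$O_D\otimes_AL\to M_d(L)$.
\end{lem}
\begin{proof}
Under the hypothesis, $O_D\otimes_AL$ is a simple $L$-algebra of dimension $d^2$.
\end{proof}

\subsection{Twisted Laurent series}
Let $\Delta=k\ls{\tau^{-1}}$ be the skew field of series $f=\sum_{i\leq n}c_i\tau^i$ with $c_i\in k$.
It is complete for the absolute value given by $|f|=q^n$ when $c_n\neq0$. Its valuation ring is
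$\cO=k[\![\tau^{-1}]\!]$, and we write $f\mapsto\bar f=c_0$ for the residue homomorphism $\cO\to k$.
We use two standard facts.
\begin{itemize}
\item[(a)] All norms on a finite-dimensional $\Delta$-vector space are equivalent
\cite[Ch. I, \S2, no. 3]{Bourbaki}.
\item[(b)] The absolute value of the Dieudonn\'e determinant \cite{Dieudonne} is a homomorphism
$\delta:\GL_n(\Delta)\to q^\Z$. It equals $|\cdot|$ for $n=1$, and on a block triangular matrix it is
the product of its values on the diagonal blocks. Gaussian elimination with a largest entry as
pivot gives $\delta(u)\leq\max|u_{ij}|^n$.
\end{itemize}

\begin{lem}\label{lemDet}
A matrix $u\in M_d(k[\tau])$ has finite kernel if and only if $u\in\GL_d(\Delta)$. In that case
$u$ is surjective on $k^d$ and $\#\ker u=\delta(u)$.
\end{lem}
\begin{proof}
Since $k[\tau]$ is left and right Euclidean, elementary row and column operations reduce us to
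$u=\diag(f_1,\dots,f_d)$. A non-zero $f_i$ is an additive polynomial of degree $|f_i|$.
\end{proof}

\section{Extension to infinity}\label{sInf}

This section contains the construction on which both theorems rest. Let $\phi$ be a
Drinfeld-Stuhler $O_D$-module over $k$.

\begin{prop}\label{propExt}
The map $\phi$ extends to a continuous ring homomorphism $D_\infty\to M_d(\Delta)$,
$x\mapsto\phi_x$. There is $P\in\GL_d(\Delta)$ such that $P^{-1}\phi_{e_{ij}}P=e_{ij}$ for all $i,j$.
\end{prop}
\begin{proof}
By Lemma \ref{lemDet}, $\phi_a\in\GL_d(\Delta)$ for $0\neq a\in A$. Hence $\phi$ extends to $D$,
which thus acts linearly on the right $\Delta$-vector space $\Delta^d$ of columns. Fix a
non-constant $t\in A$, and a maximal chain of $D$-stable subspaces of $\Delta^d$. Since
$\delta(\phi_t)=|t|_\infty^{d^2}>1$, on one of the successive quotients $V$ the element $t$ acts by
an operator $T$ with $\delta(T)>1$. We claim that $T^{-n}\to0$.

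Let $\La$ be the $\cO$-span of a basis of $V$, and put
$$
N=\sum_{n\geq1}T^n\La,\qquad \|v\|=\inf\{|c| : c\in\Delta^\times,\ v\in Nc\}.
$$
The $\cO$-module $Nc$ depends only on $|c|$ and grows with it, so $\|\cdot\|$ is a seminorm on $V$.
For each $b\in D$ there is $c\in\Delta^\times$ with $b\La\subseteq\La c$, and then $bN\subseteq Nc$
because $b$ commutes with $T$. Hence the subspace $\{v:\|v\|=0\}$ is $D$-stable. If it were zero,
then $N$ would be bounded by (a), and so would be the operators $T^n$, $n\geq1$. This contradicts (b),
as $\delta(T^n)\to\infty$. Therefore the subspace is all of $V$, that is, $N=V$.

In particular, for some $m$ the finitely generated module $\La'=T\La+\cdots+T^m\La$ contains
$\La\tau$. Then $\La\subseteq\La'\tau^{-1}$, so $T^{-1}\La'\subseteq\La+\La'=\La'$ and
$$
T^{-m}\La'=\sum_{n=0}^{m-1}T^{-n}\La\subseteq\sum_{n=0}^{m-1}T^{-n}\La'\tau^{-1}=\La'\tau^{-1}.
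$$
This proves the claim.

Consequently $\F_q\ls{t^{-1}}$ acts continuously on $V$, commuting with $D$. Since $\infty$ is the
only pole of $t$, we obtain a continuous action of
$$
D\otimes_{\F_q(t)}\F_q\ls{t^{-1}}=D_\infty=M_d(\Fi).
$$
This algebra is simple, so there is a non-zero $v\in e_{11}V$. The vectors $e_{11}v,\dots,e_{d1}v$
are non-zero and lie in distinct summands of $V=\bigoplus_i e_{ii}V$. Thus $\dim V\geq d$, which
forces $V=\Delta^d$. We take for $P$ the matrix with these vectors as columns.
\end{proof}

\begin{rem}
Proposition \ref{propExt} takes the place of the purity of the motive of $\phi$, for which
\cite{Pap} refers to \cite[\S9.2]{Taelman}. The idea that the action of $D$ forces purity comes from
there. (A gap in the proof of the lemma in that section is reported in the acknowledgements of
\cite{AHKP}; we do not use that lemma.) Maurischat \cite{Maurischat} studies general Anderson modules
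through $\cO$-lattices in $\Delta^d$ and Newton polygons. Passing to an irreducible subquotient
allows us to do without the polygons.
\end{rem}

Let $Z$ be the centralizer of $\phi(O_D)$ in $M_d(\Delta)$. It contains $\End_k(\phi)$ and
$\phi(\Fi)$. By continuity, $u\in Z$ commutes with $\phi(D_\infty)$. Hence $P^{-1}uP$ commutes with
all $e_{ij}$, so it is $\diag(\iota(u),\dots,\iota(u))$ for some $\iota(u)\in\Delta$. We get a ring
embedding $\iota:Z\to\Delta$. Every non-zero $u\in Z$ is invertible, and
\begin{equation}\label{eqAbs}
|\iota(u)|^d=\delta(u).
\end{equation}
Put $\psi(x)=\iota(\phi_x)$ for $x\in\Fi$. By \eqref{eqAbs} and Definition \ref{defDS} (i),
\begin{equation}\label{eqPsi}
|\psi(x)|=|x|_\infty^d
\end{equation}
for $x\in A$, hence for all $x\in\Fi$. Write $\Fi=\F_\infty\ls{\pi}$, and put $Q=\#\F_\infty$ and
$\theta=\tau^{\deg\infty}$, so that $\theta c=c^Q\theta$ for $c\in k$.

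\begin{lem}\label{lemB}
One can choose $P$ so that $\psi(\F_\infty)=\F_Q\subset k$ and $\psi(\pi)=\theta^{-d}$. Then
$\iota(Z)$ lies in $B:=\F_{Q^d}\ls{\theta^{-1}}$, which is, via $\psi$, the central division algebra
over $\Fi$ of dimension $d^2$ and invariant $-1/d$.
\end{lem}
\begin{proof}
Replacing $P$ by $Pg$, with $g\in\Delta^\times$, replaces $\psi$ by $g^{-1}\psi g$. Let
$\chi:\F_\infty\to k$ be the embedding $c\mapsto\overline{\psi(c)}$. The element
$g=\sum_{c\in\F_\infty^\times}\psi(c)\chi(c)^{-1}$ has $\bar g=-1$ and satisfies $\psi(c)g=g\chi(c)$.
So we may assume $\psi(\F_\infty)=\F_Q$.

The centralizer of $\F_Q$ in $\Delta$ is $k\ls{\theta^{-1}}$. By \eqref{eqPsi},
$\psi(\pi^{-1})=\sum_{i\geq0}b_i\theta^{d-i}$ with $b_0\neq0$. For $y=\sum_{n\geq0}y_n\theta^{-n}$,
the equation $\psi(\pi^{-1})y=y\theta^d$ reads
$$
b_0y_n^{Q^d}-y_n=-\sum_{i=1}^nb_iy_{n-i}^{Q^{d-i}}\qquad(n\geq0).
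$$
It can be solved recursively in $k$ with $y_0\neq0$, and conjugation by $y$ gives the first claim.
Now $\iota(Z)$ commutes with $\F_Q$ and $\theta^d$, so it lies in $B$. Finally, $B$ is the cyclic
algebra generated over the unramified extension $\F_{Q^d}\ls{\pi}$ of $\Fi$ by an element $\theta$
which induces the Frobenius and satisfies $\theta^d=\pi^{-1}$. Its invariant is therefore $-1/d$.
\end{proof}

\begin{rem}
The computation in Lemma \ref{lemB} is the usual one for Drinfeld modules; see \cite{DrinfeldII},
\cite{Yu}, \cite[\S2]{Zywina}. The passage from $\phi$ to $\psi$ is the Morita equivalence at
$\infty$, which in \cite{LRS} and \cite{Pap} is applied to the completed stalk of a $\sD$-elliptic
sheaf.
\end{rem}

\section{Endomorphism rings}\label{sEnd}

We now prove \cite[Thm. 4.1]{Pap}. Recall that a central simple algebra of dimension $d^2$ and index
$i$ has a unique simple module, whose dimension is $di$, and that the degree of any subfield over
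the center divides $d$. Over a global field, the index is the least common multiple of the local
indices \cite[(32.19)]{Reiner}.

\begin{thm}\label{thmEnd}
Let $\phi$ be a Drinfeld-Stuhler $O_D$-module over $L$, and put $E=\End_L(\phi)$.
\begin{enumerate}
\item The $A$-module $E$ is projective, of rank at most $d^2$.
\item The $\Fi$-algebra $E\otimes_A\Fi$ embeds into the central division algebra of invariant $-1/d$.
\item In generic characteristic, $E$ is an $A$-order in a field $K$ which is imaginary over $F$ and
admits an $F$-embedding into $D$. The rank $[K:F]$ of $E$ divides $d$.
\item $\Aut_L(\phi)\cong\F_{q^s}^\times$ for a divisor $s$ of $d$.
\end{enumerate}
\end{thm}
\begin{proof}
We regard $E$ as an $A$-subalgebra of $B$ via $\iota$. By \eqref{eqAbs} and Lemma \ref{lemDet},
\begin{equation}\label{eqKer}
|u|^d=\#\ker u\geq1\qquad\text{for }0\neq u\in E,
\end{equation}
so $E$ is discrete in $B$. Choose $u_1,\dots,u_r\in E$ forming a basis of the $\Fi$-span $W$ of $E$,
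and put $E_0=\bigoplus Au_i$. Then $E/E_0$ is a discrete subgroup of the compact group
$W/E_0\cong(\Fi/A)^r$, hence is finite. Thus $E$ is finitely generated and torsion-free of rank
$r\leq d^2$, and $E\otimes_A\Fi=W\subseteq B$. This proves (1) and (2). It also shows that
$K:=E\otimes_AF$ is a division algebra. Moreover, if $F\subseteq K'\subseteq K$ is a field, then
$K'\otimes_F\Fi$ is a subfield of $B$, so $K'$ is imaginary and $[K':F]$ divides $d$.

By \eqref{eqKer}, the units of $E$ lie in the ring $E\cap\cO$, and $u\mapsto\bar u$ embeds this ring
into $\F_{Q^d}$. Hence $E\cap\cO$ is a finite field $\F_{q^s}$ and $E^\times=\F_{q^s}^\times$. The
subfield $\F_{q^s}F$ of $K$ has degree $s$ over $F$, so $s$ divides $d$. This proves (4).

Now assume that $\gamma$ is injective. Then $\partial$ extends to a homomorphism $K\to M_d(L)$,
which is injective since $K$ is a division algebra. By Lemma \ref{lemLie}, its image consists of
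scalars. So $K$ is a field, imaginary of some degree $n$ dividing $d$, and every non-zero $u\in E$
has \'etale kernel. Let $\infty'$ be the place of $K$ above $\infty$. By \eqref{eqPsi}, the absolute
value of $\Delta$ restricts to $|\cdot|_{\infty'}^{d/n}$ on $K$. Hence \eqref{eqKer} and the product
formula give
\begin{equation}\label{eqCount1}
\#\ker u=\prod_{w\neq\infty'}|u|_w^{-d^2/n}\qquad\text{for }0\neq u\in E,
\end{equation}
where $w$ runs over the places of $K$.

To embed $K$ into $D$, we count $\ker u$ in a second way. The $A$-module $k^d$ is divisible, and its
$a$-torsion has $|a|_\infty^{d^2}$ elements for $a\neq0$. So for each prime $\fp$ of $A$ its
$\fp$-primary torsion is isomorphic to $(F_\fp/A_\fp)^{d^2}$, whose endomorphism ring is
$M_{d^2}(A_\fp)$. The commuting actions of $O_D$ and $E$ therefore make $F_\fp^{d^2}$ a module over
$$
D\otimes_FK\otimes_FF_\fp=\prod_{w\mid\fp}D\otimes_FK_w.
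$$
(This decomposition also holds for inseparable $K/F$, since $F_\fp/F$ is separable.) Let $m_w$ be the
$K_w$-dimension of the $w$-component of this module. The $\fp$-primary part of $\ker u$ has order
$|\det(u\mid F_\fp^{d^2})|_\fp^{-1}$, so
\begin{equation}\label{eqCount2}
\#\ker u=\prod_{w\neq\infty'}|u|_w^{-m_w}.
\end{equation}
The right-hand sides of \eqref{eqCount1} and \eqref{eqCount2} are multiplicative in $u$, so they
agree on all of $K^\times$. By the finiteness of the class number, for each $w\neq\infty'$ there is
an element of $K^\times$ whose only zero is $w$ and whose only pole is $\infty'$. Hence $m_w=d^2/n$.

Thus the index of $D\otimes_FK_w$ divides $d/n$ for every $w\neq\infty'$, and at $\infty'$ the index
is $1$. It follows that the index of $D\otimes_FK$ divides $d/n$, so this algebra has a module $U$
with $\dim_KU=d^2/n$. As $\dim_FU=d^2$, we have $U\cong D$ as a $D$-module. Therefore $K$ embeds
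into $\End_D(U)\cong D^{\mathrm{opp}}$ and, being commutative, into $D$. This proves (3).
\end{proof}

\begin{rem}
The use of the degree as a norm on endomorphisms follows \cite[\S2]{Drinfeld}. The comparison of
\eqref{eqCount1} with \eqref{eqCount2} adapts the classical proof that the rational Tate module of
an abelian variety with multiplication by a number field $K$ is free over $K\otimes\mathbb Q_\ell$.
\end{rem}

\section{Fields of moduli}\label{sFM}

In this section there is no restriction on $\ker\gamma$. The group $G=\Gal(L^\sep/L)=\Aut(k/L)$ acts
coefficientwise on $L^\sep[\tau]$ and on $\Delta$. The action on $\Delta$ is continuous and isometric.

\begin{defn}
Let $\phi$ be a Drinfeld-Stuhler $O_D$-module over $L^\sep$, and for $\sigma\in G$ put
$\phi^\sigma_b=\sigma(\phi_b)$. We call $L$ a \textit{field of moduli} for $\phi$ if
$\phi^\sigma\cong\phi$ for all $\sigma\in G$, and a \textit{field of definition} if $\phi$ is
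isomorphic to a module over $L$. Isomorphisms are taken over $L^\sep$; see Remark \ref{remSep}.
\end{defn}

\begin{thm}\label{thmFM}
Every field of moduli for a Drinfeld-Stuhler $O_D$-module is a field of definition.
\end{thm}
\begin{proof}
Let $L$ be a field of moduli for $\phi$, and let $P$ be as in Section \ref{sInf}. We first use $P$ to
choose compatible isomorphisms $\phi\to\phi^\sigma$. If $\la:\phi\to\phi^\sigma$ is any isomorphism,
then by continuity $\la\phi_x=\sigma(\phi_x)\la$ for all $x\in D_\infty$. Taking $x=e_{ij}$, we find
that
$$
\sigma(P)^{-1}\la P=\diag(c,\dots,c)\qquad\text{for some }c\in\Delta.
$$
Since $\delta(\sigma(P))=\delta(P)$ and $\delta(\la)=1$, we have $|c|=1$. Put
$\eps(\sigma,\la)=\bar c\in k^\times$. For a second isomorphism $\la':\phi\to\phi^\rho$, the
definition gives
\begin{equation}\label{eqEps}
\eps(\sigma\rho,\sigma(\la')\la)=\sigma(\eps(\rho,\la'))\,\eps(\sigma,\la).
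\end{equation}
For all $\sigma$ in some open subgroup we have $\phi^\sigma=\phi$ and $\eps(\sigma,1)=1$, because
$O_D$ is a finitely generated ring and $\sigma(P)\to P$ as $\sigma\to1$.

Let $h=\#\Aut_{L^\sep}(\phi)$. By the proof of Theorem \ref{thmEnd} (4), $u\mapsto\overline{\iota(u)}$
maps $\Aut_{L^\sep}(\phi)$ bijectively onto the group $\mu_h$ of $h$-th roots of unity in $k$. So for
fixed $\sigma$, the map $\la\mapsto\eps(\sigma,\la)$ is a bijection from the set of isomorphisms
$\phi\to\phi^\sigma$ onto a coset of $\mu_h$. In particular, $\eps(\sigma,\la)^h$ depends only on
$\sigma$, and is a continuous cocycle $G\to k^\times$. By Hilbert's Theorem 90 for $k/k^G$, and since
$k$ is algebraically closed, this cocycle equals $\sigma(\beta^h)/\beta^h$ for some $\beta\in k^\times$.
Let $\la_\sigma$ be the unique isomorphism with $\eps(\sigma,\la_\sigma)=\sigma(\beta)/\beta$.
Uniqueness and \eqref{eqEps} show that $\la_{\sigma\rho}=\sigma(\la_\rho)\la_\sigma$, and that
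$\la_\sigma=1$ on an open subgroup.

It remains to descend. The rule $\sigma\ast m=\sigma(m)\la_\sigma$ defines a semi-linear action of
$G$, with open stabilizers, on the module of rows $M=L^\sep[\tau]^d$. It commutes with left
multiplication by $L[\tau]$ and with right multiplication by each $\phi_b$. By Galois descent for
vector spaces, $M=L^\sep\otimes_LM^G$.

The $q^i$-th powers of an $L$-basis of $L^\sep$ again form a basis, so any such basis is also a
basis of $L^\sep[\tau]$ as a left $L[\tau]$-module. Thus $M$ is free over $L[\tau]$. So is its
submodule $M^G$, since the left ideals of $L[\tau]$ are principal. An $L[\tau]$-basis of $M^G$ is an
$L^\sep[\tau]$-basis of $M=L^\sep\otimes_LM^G$, hence consists of the rows of a matrix
$S\in\GL_d(L^\sep[\tau])$. The inclusion $M^G\phi_b\subseteq M^G$ now says that
$S\phi_bS^{-1}\in M_d(L[\tau])$ for all $b\in O_D$.
\end{proof}

\begin{cor}\label{corSplit}
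If $\ker\gamma\notin\Ram(D)$ and $L$ is a field of moduli for some Drinfeld-Stuhler $O_D$-module,
then $O_D\otimes_AL\cong M_d(L)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lemLie} to a model over $L$.
\end{proof}

\begin{rem}
Theorem \ref{thmFM} and Corollary \ref{corSplit} contain Theorems 6.11 and 6.13 of \cite{Pap}, and
answer the question that closes \cite[\S6]{Pap}. The passage to $h$-th powers goes back to Shimura
\cite{Shimura}, and both it and the final descent step are taken from \cite[\S6]{Pap}. The new point
is the source of the scalar $\eps$. In \cite{Pap} it comes from the tangent space, either as a
determinant or, following Jordan \cite{Jordan}, from a line cut out by an element of
$O_D\otimes_AL$. Each choice requires a hypothesis. Here it comes from the line
$\phi_{e_{11}}\Delta^d$, which is always available because $D$ is split at $\infty$. For the general
use of representations of automorphism groups in such descent problems, see \cite{BVY}.
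\end{rem}

\begin{rem}\label{remSep}
Nothing changes if isomorphisms over $k$ are allowed, since a morphism $u:\phi\to\phi'$ over $k$
between modules over $L^\sep$ is defined over $L^\sep$. Indeed, write $u=u_0+\sum_{i\geq1}\beta_iu_i$
with $u_i\in M_d(L^\sep[\tau])$ and $1,\beta_1,\beta_2,\ldots\in k$ linearly independent over
$L^\sep$. Choose a non-constant $t\in A$ with $\gamma(t)\neq0$. The kernels of $\phi_{t^n}$ and
$\phi'_{t^n}$ are \'etale, so their points are rational over $L^\sep$. Hence for $i\geq1$ the matrix
$u_i$ kills $\ker\phi_{t^n}$, that is, $u_i\phi_t^{-n}\in M_d(k[\tau])$ for all $n$. These matrices
tend to $0$ by Proposition \ref{propExt}, and $k[\tau]$ is discrete in $\Delta$, so $u_i=0$.
\end{rem}

\end{document}
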